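\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\MSF}{MSF}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cov}{cov}

\title{Optimal Covers for the Minimum Spanning Trees\\ of Uncertain Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a weighted graph on $n$ nodes whose nodes, or whose edges, survive independently with probability $p$. An \emph{$\eps$-cover} is a set of edges, fixed in advance, which contains the minimum spanning forest of the surviving graph with probability at least $1-\eps$. Goemans and Vondr\'ak (FOCS 2004) showed that covers of about $\e\, n\log_b(n/\eps)$ edges always exist, where $b=1/(1-p)$, and gave lower bounds that match up to a constant factor. We close this gap in both failure models. The worst-case size of a smallest cover is $(1+o(1))\,n\log_b(pn/\eps)$ under node failures and $(1+o(1))\,n\log_b(n/\eps)$ under edge failures, in a range of parameters that includes every fixed $p$ and every inverse-polynomial $\eps$. For node failures, the proof reduces random failures to worst-case deletions with no loss in the leading term, and a cover of this size can be found by Monte Carlo sampling. For edge failures, the cover is computed by a deterministic polynomial-time algorithm, which works in every matroid.
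\end{abstract}

\section{Introduction}

Optimization problems on networks must often be solved many times, on instances that differ only in the parts of the network that are available. Links of a communication network fail, devices in an ad-hoc network are switched off, and the set of clients to be connected changes from day to day. In these settings it is useful to select, once and for all, a small set of edges that is likely to contain the optimal solution of the instance that will occur. The remaining edges need not be stored, probed, or maintained.

We model such a network as an \emph{uncertain graph}, that is, a weighted graph together with a distribution over its subgraphs, which are called \emph{possible worlds}. In the \emph{node model}, every node survives independently with probability $p$, and the possible world is the subgraph induced by the survivors. In the \emph{edge model}, every edge survives independently with probability $p$. The objective of this work is to determine how many edges must be selected so that, with probability at least $1-\eps$, they include the whole minimum spanning forest of a random possible world. We call such a set an \emph{$\eps$-cover}, and we write $b=1/(1-p)$ throughout.

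\subsection{Related work}

The problem was introduced by Goemans and Vondr\'ak \cite{GV06}. They prove that, in both models, $O(n\log_b n)$ edges suffice for inverse-polynomial $\eps$, and that this order of magnitude is optimal. They also extend the edge model to matroids and give a randomized construction. Their upper bound rests on a boosting lemma, akin to the threshold argument of \cite{BT87}: an edge that enters the forest with probability $\delta$, given that it survives, does so with probability at least $1/\e$ once the survival probability is lowered to about $1/\log_b(1/\delta)$. Since a forest has few edges, there are at most about $\e\,n\log_b(1/\delta)$ such edges. This yields covers with leading term $\e\,n\log_b(n/\eps)$. No other choice of the lower survival probability improves the factor $\e$ in this argument.

A worst-case version of the problem is also considered in \cite{GV06}. There, the goal is to cover all the minimum spanning trees that arise when an adversary deletes $c-1$ nodes. Sorkin, Steger and Zenklusen \cite{SSZ09} proved the tight bound $cn-\binom{c+1}{2}$, which had been conjectured by Goemans and Vondr\'ak. Their result does not apply directly to random failures. For constant $p$ a linear number of nodes fail, and an edge may well be needed even though its endpoints are joined by many disjoint paths of lighter edges, because these paths may be long.

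Other quantities have been studied in the same spirit. Sparse subgraphs that approximate the distances of a random possible world are constructed in \cite{Vondrak07}, and sparse subgraphs that approximate connection probabilities in \cite{CEPP12}. A related sparsification step appears in the recent approximation scheme for two-terminal reliability \cite{FFG26}. For matroids, \cite{DKP23} gives sparse sets that retain most of the expected \emph{weight} of an optimal solution, whereas a cover must contain the solution itself. Finally, the effect of sampling on the rank of a matroid is analyzed in \cite{Karger98}, and its effect on node connectivity in \cite{CGGHK17}.

\subsection{Our Contribution}

We determine the worst-case size of a smallest $\eps$-cover up to a factor $1+o(1)$. The precise range of parameters is given in Definition~\ref{def:regime}. It includes every fixed $p$ with inverse-polynomial $\eps$, and it also allows $p$ to tend to $0$ or to $1$. Specifically, we obtain the following results.
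\begin{itemize}
\item In the node model, the optimal size is $(1+o(1))\,n\log_b(pn/\eps)$ (Theorems~\ref{thm:lower} and~\ref{thm:node}). A cover of this size can be computed in randomized time polynomial in $n$, $1/p$ and $1/\eps$ (Theorem~\ref{thm:mc}).
\item In the edge model, the optimal size is $(1+o(1))\,n\log_b(n/\eps)$ (Theorems~\ref{thm:lower} and~\ref{thm:edge}). More generally, for every weighted matroid of rank $r$ and every $k$, we compute in deterministic polynomial time a set of at most $kr$ elements which misses, in expectation, at most $r(1-p)^k$ elements of the optimal basis.
\end{itemize}
As far as we know, the leading constant had not been determined in either model.

The main step concerns the node model. We also pass to a lower survival probability, but we do not ask an edge to belong to the forest of the smaller sample. We only ask that it enter this forest after a few more nodes are deleted. An isoperimetric inequality shows that this happens with probability close to $1$, and the number of such edges is then controlled by a worst-case bound.

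The paper proceeds as follows. Section~\ref{sec:prelim} formalizes the problem and proves the lower bounds. Section~\ref{sec:algs} constructs the covers, using an oracle for certain probabilities in the node model. Section~\ref{sec:oracle} removes the oracle, and Section~\ref{sec:concl} discusses what remains open.

\section{Preliminaries}
\label{sec:prelim}

Let $G=(V,E)$ be a simple undirected graph with $n$ nodes and distinct edge weights. (Ties may be broken by any fixed order.) For a subgraph $H$, we denote by $\MSF(H)$ its minimum spanning forest. An edge of $H$ belongs to $\MSF(H)$ if and only if its endpoints are not joined in $H$ by a path of lighter edges. We take $p\in(0,1)$ and set
\[
\lambda=\ln b=-\ln(1-p),\qquad\text{so that}\qquad \frac{\lambda}{1+\lambda}\le p\le\lambda .
\]
A \emph{$q$-sample} of a finite set contains each element independently with probability $q$. We write $\Pr_q$ and $\E_q$ for probability and expectation with respect to a $q$-sample.

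\begin{definition}
A set $Q\subseteq E$ is an \emph{$\eps$-cover} if a random possible world $H$ satisfies $\MSF(H)\subseteq Q$ with probability at least $1-\eps$. In each of the two models, $\cov(n,p,\eps)$ denotes the least integer $N$ such that every weighted graph with $n$ nodes has an $\eps$-cover of at most $N$ edges.
\end{definition}

\begin{definition}\label{def:regime}
Let $\ell=\ln(pn/\eps)$ in the node model and $\ell=\ln(n/\eps)$ in the edge model. Parameters $p=p(n)$ and $\eps=\eps(n)\le 1/2$ are \emph{nondegenerate} if, as $n\to\infty$,
\[
\ell\to\infty,\qquad \ell/\lambda\to\infty,\qquad \ell/\lambda=o(n).
\]
\end{definition}

Our aim is to show that $\cov(n,p,\eps)=(1+o(1))\,n\ell/\lambda$ for nondegenerate parameters. The last condition says that this number is small compared with the number of pairs of nodes. We begin with the lower bound. As in \cite{GV06}, it uses edge weights ordered by one endpoint.

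\begin{theorem}\label{thm:lower}
In both models, $\cov(n,p,\eps)\ge(1-o(1))\,n\ell/\lambda$ for nondegenerate parameters.
\end{theorem}

\begin{proof}
A \emph{$(k,r)$-block} is a complete bipartite graph between \emph{hubs} $h_1,\dots,h_k$ and $r$ \emph{leaves}, in which the edges at $h_i$ are lighter than those at $h_j$ whenever $i<j$. In any possible world, the lightest edge at a leaf belongs to the minimum spanning forest. Let $a=\lceil 1/p\rceil$, and note that $a\le 2+1/\lambda=o(\ell/\lambda)$. We use the following fact twice. If $m'$ independent events have probability at least $\beta$ each, and their union has probability at most $\eps\le1/2$, then
\begin{equation}\label{eq:indep}
m'\beta\le-\ln(1-\eps)\le 2\eps .
\end{equation}

\emph{Edge model.} Let $k=\lfloor(\ell-\ln\ell)/\lambda\rfloor=(1-o(1))\ell/\lambda$, let $G$ be a $(k,n-k)$-block, and let $Q$ be an $\eps$-cover. Call a leaf \emph{deficient} if at least $a$ of its edges are outside $Q$. Each edge at a leaf is the lightest surviving one with probability at least $pb^{-k}$. Hence, the lightest surviving edge at a deficient leaf is outside $Q$ with probability at least $apb^{-k}\ge b^{-k}$. These events are independent for different leaves, so by \eqref{eq:indep} there are at most $2\eps b^k\le 2n/\ell$ deficient leaves. Therefore,
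\[
|Q|\ge(n-k-2n/\ell)(k-a)=(1-o(1))\,n\ell/\lambda .
\]

\emph{Node model.} Let $k=\lfloor(\ell-3\ln\ell)/\lambda\rfloor$ and $r=\lceil k\min\{\ell,\sqrt{n/k}\}\rceil$. Then $k=(1-o(1))\ell/\lambda$, $k=o(r)$ and $r=o(n)$. Also, $k+r\le 3\ell^2/p$ for large $n$. Let $G$ consist of $m=\lfloor n/(k+r)\rfloor$ disjoint $(k,r)$-blocks and some isolated nodes. For large $n$ we have $m\ge pn/(6\ell^2)$.

Let $Q$ be an $\eps$-cover. Call a hub deficient if at least $a$ of its edges are outside $Q$, and call a block deficient if it has at least $a$ deficient hubs. In a deficient block, the first surviving hub is deficient with probability at least $apb^{-k}\ge b^{-k}$. Given this hub, with probability at least $1-(1-p)^a\ge1/2$ it is joined to a surviving leaf by an edge outside $Q$, and that edge belongs to the forest. The blocks are independent, so by \eqref{eq:indep} at most $4\eps b^k\le 4pn/\ell^3=o(m)$ of them are deficient. Every other block has at most $a(k+r)$ edges outside $Q$. Therefore,
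\[
|Q|\ge(1-o(1))\,m\,\bigl(kr-a(k+r)\bigr)=(1-o(1))\,n\ell/\lambda .\qedhere
\]
\end{proof}

For the upper bound in the node model, we associate with each edge $e=uv$ the family
\[
\D_e=\{W\subseteq V\setminus\{u,v\}\;:\; e\in\MSF(G[W\cup\{u,v\}])\}.
\]
This family contains the empty set and is closed under taking subsets. We call $g(e)=\Pr_p(\D_e)>0$ the \emph{relevance} of $e$. The edge $e$ belongs to the forest of a random possible world with probability exactly $p^2g(e)$. For $\delta\in(0,1)$, we define
\[
Q_\delta=\{e\in E\;:\;g(e)\ge\delta\}.
\]

\section{Covering algorithms}
\label{sec:algs}

In the node model, our cover is the set $Q_\delta$ for a suitable threshold $\delta$, as in \cite{GV06}, and the task is to bound its size. Subsection~\ref{sec:worst} recalls a bound for worst-case deletions, Subsection~\ref{sec:transfer} relates random failures to such deletions, and Subsection~\ref{sec:node} combines the two. For now, we assume that an oracle returns the relevance of any edge. The edge model, treated in Subsection~\ref{sec:edge}, needs no oracle.

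\subsection{Worst-case deletions}
\label{sec:worst}

Let $c\ge1$ be an integer. An edge $uv$ of a weighted graph $H$ is \emph{$c$-exposable} if it belongs to $\MSF(H-S)$ for some set $S\subseteq V(H)\setminus\{u,v\}$ with $|S|<c$. The next lemma is a slightly weaker form of the theorem of \cite{SSZ09}. We include a short proof, which uses the linear forms of Kalai's hyperconnectivity matroid \cite{Kalai85}.

\begin{lemma}\label{lem:worst}
A weighted graph $H$ has at most $c\,|V(H)|$ edges that are $c$-exposable.
\end{lemma}

\begin{proof}
Identify the nodes of $H$ with distinct real numbers. Let $\mathcal{P}$ be the space of tuples $f=(f_w)_{w\in V(H)}$ of real polynomials of degree less than $c$, so that $\dim\mathcal{P}=c\,|V(H)|$. With each edge $wz$, where $w<z$, associate the linear form
\[
\phi_{wz}(f)=f_w(z)-f_z(w).
\]
Let $e=uv$ be $c$-exposable, with witness $S$. Let $A$ be the set of nodes reachable from $u$ in $H-S$ through edges lighter than $e$. Then $v\notin A$. Put $P(x)=\prod_{s\in S}(x-s)$, and define $f\in\mathcal{P}$ by $f_w(x)=\mathbf{1}_A(w)P(w)P(x)$. For every edge $wz$,
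\[
\phi_{wz}(f)=P(w)P(z)\bigl(\mathbf{1}_A(w)-\mathbf{1}_A(z)\bigr).
\]
This value is nonzero for $e$. It is zero for every lighter edge, since such an edge either meets $S$ or does not leave $A$. Thus $\phi_e$ is not a linear combination of the forms of lighter edges. It follows that the forms of the $c$-exposable edges are linearly independent, and there are at most $\dim\mathcal{P}$ of them.
\end{proof}

\subsection{From random failures to worst-case deletions}
\label{sec:transfer}

Let $\D$ be a nonempty family of subsets of a finite set $U$, closed under taking subsets. For $R\subseteq U$ and $y\in[0,\infty]$, define
\[
\dist(R,\D)=\min\{|S|\;:\;R\setminus S\in\D\},
\qquad
\psi(y)=-\ln\bigl(1-p+p\,\e^{-y}\bigr).
\]
The function $\psi$ is increasing and concave, with $\psi(0)=0$ and $\psi(y)\le py$. The following lemma is a version of Talagrand's inequality for two different product measures on the cube \cite[Section~2.3]{Talagrand95}. We prove it, by his inductive method, with the constants that we need.

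\begin{lemma}\label{lem:transfer}
Let $\theta,T>0$, and let
\begin{equation}\label{eq:q}
q=\frac{\theta}{\e^\theta-1}\cdot\frac{\psi(T)}{T}\in(0,p).
\end{equation}
Then a $q$-sample $R$ of $U$ satisfies
\[
\E_q\bigl[\e^{\theta\dist(R,\D)}\bigr]\le{\Pr}_p(\D)^{-\theta/T}.
\]
\end{lemma}

\begin{proof}
Put $\alpha=\theta/T$. We use induction on $|U|$. If $U$ is empty, both sides equal $1$. Otherwise, fix $x\in U$ and consider the following families of subsets of $U\setminus\{x\}$:
\[
\D_0=\{D: D\in\D\},\qquad \D_1=\{D: D\cup\{x\}\in\D\}.
\]
Both are closed under taking subsets, $\D_0$ is nonempty, and $\D_1\subseteq\D_0$. Write $\Pr_p(\D_0)=a$ and $\Pr_p(\D_1)=a\,\e^{-y}$, where $y\in[0,\infty]$. Then $\Pr_p(\D)=a\,\e^{-\psi(y)}$.

Let $R'=R\setminus\{x\}$. If $x\notin R$, then $\dist(R,\D)\le\dist(R',\D_0)$. If $x\in R$, then $\dist(R,\D)\le1+\dist(R',\D_0)$, and also $\dist(R,\D)\le\dist(R',\D_1)$ when $\D_1$ is nonempty. By the inductive hypothesis,
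\begin{align*}
\E_q\bigl[\e^{\theta\dist(R,\D)}\bigr]
&\le(1-q)\,a^{-\alpha}+q\,a^{-\alpha}\min\{\e^{\theta},\e^{\alpha y}\}\\
&\le a^{-\alpha}\exp\bigl(q(\e^{\alpha z}-1)\bigr),
\qquad\text{where } z=\min\{y,T\}.
\end{align*}
The function $t\mapsto q(\e^{\alpha t}-1)$ is convex and the function $t\mapsto\alpha\psi(t)$ is concave. They agree at $t=0$ and, by \eqref{eq:q}, at $t=T$. Hence $q(\e^{\alpha z}-1)\le\alpha\psi(z)\le\alpha\psi(y)$. The expectation is therefore at most $a^{-\alpha}\e^{\alpha\psi(y)}=\Pr_p(\D)^{-\alpha}$.
\end{proof}

\subsection{Node failures}
\label{sec:node}

Let $\eta(x)=(\ln x)/\sqrt{x}$. This function is decreasing and smaller than $0.7$ for $x\ge16$. We now bound the number of relevant edges by counting inside a random sample, in the manner of Clarkson and Shor \cite{CS89}.

\begin{theorem}\label{thm:count}
Let $L=\ln(1/\delta)$ and $M=\min\{L,L/\lambda\}$. If $M\ge16$, then
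\[
|Q_\delta|\le\bigl(1+7\eta(M)\bigr)\,n\log_b(1/\delta).
\]
\end{theorem}

\begin{proof}
Set
\[
\theta=\eta(M),\qquad T=\lambda+\ln M,\qquad c=\bigl\lceil L/T+\sqrt{M}\,\bigr\rceil .
\]
Let $q$ be given by \eqref{eq:q}, and let $R$ be a $q$-sample of $V$. Consider an edge $e=uv\in Q_\delta$. By Lemma~\ref{lem:transfer} and Markov's inequality,
\[
\Pr\bigl(\dist(R\setminus\{u,v\},\D_e)\ge c\bigr)\le\e^{-\theta c}\,\e^{\theta L/T}\le\e^{-\theta\sqrt M}=\frac1M .
\]
This event is independent of whether $u$ and $v$ belong to $R$. If it does not occur and $u,v\in R$, then $e$ is $c$-exposable in $G[R]$. Thus each edge of $Q_\delta$ is $c$-exposable in $G[R]$ with probability at least $q^2(1-1/M)$. Applying Lemma~\ref{lem:worst} to $G[R]$ and taking expectations, we get
\begin{equation}\label{eq:double}
|Q_\delta|\,q^2(1-1/M)\le c\,q\,n .
\end{equation}

It remains to evaluate $c/q$. Since $\e^{-T}=(1-p)/M$ and $p\le\lambda$, we have
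\[
\psi(T)=\lambda-\ln(1+p/M)\ge\lambda(1-1/M).
\]
Together with \eqref{eq:q} and \eqref{eq:double}, this gives
\[
|Q_\delta|\le\frac{nL}{\lambda}\cdot\left(1+\frac{T(\sqrt M+1)}{L}\right)\cdot\frac{\e^\theta-1}{\theta}\cdot\frac{1}{(1-1/M)^2}.
\]
We bound the last three factors. Since $L=M\max\{1,\lambda\}$ and $T\le2\max\{1,\lambda\}\ln M$, the first is at most $1+2\theta(1+1/\sqrt M)\le1+2.5\,\theta$. The second is at most $1+\theta$, because $\theta\le1$. The third is at most $1+3/M\le1+0.28\,\theta$. For $\theta\le0.7$, the product of these three bounds is at most $1+7\theta$.
\end{proof}

The same theorem controls the total relevance of the edges outside $Q_\delta$. We leave some slack in the threshold, which will be used in Section~\ref{sec:oracle}.

\begin{theorem}\label{thm:node}
Let $\ell=\ln(pn/\eps)$ and $K=\min\{\ell,\ell/\lambda\}$. Suppose that $K\ge16$, and set $\delta=\eps/(22pn\ell)$. In the node model, every set $Q$ with $Q_\delta\subseteq Q\subseteq Q_{\delta/4}$ is an $\eps$-cover, and
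\[
|Q|\le\bigl(1+11\eta(K)\bigr)\,n\log_b(pn/\eps).
\]
\end{theorem}

\begin{proof}
Let $L=\ln(1/\delta)=\ell+\ln(22\ell)$, so that $\ell\le L\le2\ell$. By Theorem~\ref{thm:count}, for each $j\ge0$ at most $6n(L+j+1)/\lambda$ edges have relevance in $[\delta\e^{-j-1},\delta\e^{-j})$. Hence the expected number of edges of the forest that lie outside $Q$ is at most
\[
p^2\sum_{e\notin Q_\delta}g(e)
\le\frac{6p^2n\delta}{\lambda}\sum_{j\ge0}\e^{-j}(L+j+1)
\le\frac{11p^2n\delta L}{\lambda}
\le22\,pn\ell\,\delta=\eps .
\]
Here we used $\sum_j\e^{-j}<1.6$, $\sum_j(j+1)\e^{-j}<2.6$, $L\ge16$ and $p\le\lambda$. By Markov's inequality, $Q$ is an $\eps$-cover.

As for the size, we have $\ln(4/\delta)=\ell+\ln(88\ell)$, and
\[
\frac{\ln(88\ell)}{\ell}\le\frac{\ln(88K)}{K}\le0.66\,\eta(K).
\]
Theorem~\ref{thm:count} then yields
\[
|Q_{\delta/4}|\le\bigl(1+7\eta(K)\bigr)\bigl(1+0.66\,\eta(K)\bigr)\frac{n\ell}{\lambda}
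\le\bigl(1+11\eta(K)\bigr)\frac{n\ell}{\lambda}.\qedhere
\]
\end{proof}

For nondegenerate parameters $K$ tends to infinity. Theorems~\ref{thm:lower} and~\ref{thm:node} thus show that, in the node model,
\[
\cov(n,p,\eps)=(1+o(1))\,n\log_b(pn/\eps).
\]

\subsection{Edge failures}
\label{sec:edge}

We treat the edge model in an arbitrary matroid $\mathcal{M}$ with ground set $E$, rank function $\rho$, and distinct weights. For $X\subseteq E$, let $B(X)$ be the minimum-weight basis of $X$. It consists of the elements of $X$ that are not spanned by lighter elements of $X$. For the graphic matroid, $B(X)$ is the minimum spanning forest of $X$.

We rely on Edmonds' matroid partition theorem \cite{Edmonds65}: a set $Q$ can be partitioned into $k$ independent sets if and only if
\begin{equation}\label{eq:edmonds}
|S|\le k\,\rho(S)\qquad\text{for all }S\subseteq Q,
\end{equation}
and this can be decided in polynomial time given an independence test. Algorithm~\ref{alg:edge} builds such a set greedily.

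\begin{algorithm}[ht]
\caption{\textsc{edge-cover}$(\mathcal{M},k)$}\label{alg:edge}
$Q\leftarrow\emptyset$\;
\For{$f\in E$, in order of increasing weight}{
 \lIf{$Q\cup\{f\}$ can be partitioned into $k$ independent sets}{$Q\leftarrow Q\cup\{f\}$}
}
\Return $Q$\;
\end{algorithm}

The analysis uses a standard sampling estimate (see \cite{Karger98,DKP23} for arguments of this kind).

\begin{lemma}\label{lem:bases}
Suppose that a matroid of rank $r$ has $k$ disjoint bases. Then the rank of a $p$-sample of its ground set is at least $r-r(1-p)^k$ in expectation.
\end{lemma}

\begin{proof}
Reveal the sample one basis at a time. If the elements sampled so far have rank $r-d$, then the next basis contains $d$ elements that together raise the rank to $r$. Each of them that is sampled raises the rank by one. So every basis multiplies the expected deficit by at most $1-p$.
\end{proof}

\begin{theorem}\label{thm:edge}
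Let $\mathcal{M}$ have rank $r$, and let $k\ge1$. Algorithm~\ref{alg:edge} returns a set $Q$ with $|Q|\le kr$ such that, for every $p$, a $p$-sample $X$ of $E$ satisfies
\[
\E_p\,|B(X)\setminus Q|\le r(1-p)^k .
\]
\end{theorem}

\begin{proof}
The bound on $|Q|$ follows from \eqref{eq:edmonds}. Call a set $S\subseteq Q$ \emph{tight} if $|S|=k\rho(S)$. The union of two tight sets $S,S'$ is tight, because
\[
|S\cup S'|\ge k\rho(S)+k\rho(S')-k\rho(S\cap S')\ge k\rho(S\cup S').
\]
For $f\notin Q$, let $S(f)$ be the largest tight set all of whose elements are lighter than $f$. We claim that $S(f)$ spans $f$. Indeed, since $f$ was rejected, some set $S\subseteq Q$ of lighter elements has $|S|+1>k\rho(S\cup\{f\})$. Then $|S|\ge k\rho(S\cup\{f\})\ge k\rho(S)\ge|S|$, so $S$ is tight and spans $f$.

The sets $S(f)$ grow with the weight of $f$. Let $S_1\subset\dots\subset S_h$ be the distinct ones, and let $S_0=\emptyset$. They do not depend on $X$. For $1\le j\le h$, define
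\begin{align*}
X_j&=X\cap S_j, & Y_j&=\{f\in B(X)\setminus Q: S(f)=S_j\},\\
Z_j&=X_j\cup Y_1\cup\dots\cup Y_j, & \Delta_j&=\rho(S_j)-\rho(S_{j-1}\cup X_j),
\end{align*}
and let $Z_0=\emptyset$. By the claim, $S_j$ spans $Z_j$, so $D_j=\rho(S_j)-\rho(Z_j)$ is nonnegative. Also, $D_0=0$.

Every element of $Y_j$ is heavier than all the elements of $Z_{j-1}\cup X_j$, and is not spanned by lighter elements of $X$. Therefore $\rho(Z_j)=\rho(Z_{j-1}\cup X_j)+|Y_j|$. Since $S_{j-1}$ spans $Z_{j-1}$, submodularity gives
\[
\rho(Z_{j-1}\cup X_j)-\rho(Z_{j-1})\ge\rho(S_{j-1}\cup X_j)-\rho(S_{j-1}).
\]
Combining these two relations, we obtain $D_j\le D_{j-1}+\Delta_j-|Y_j|$. Summing over $j$,
\begin{equation}\label{eq:charge}
|B(X)\setminus Q|=\sum_{j=1}^h|Y_j|\le\sum_{j=1}^h\Delta_j .
\end{equation}

Consider now the matroid $\mathcal{M}_j$ obtained by restricting $\mathcal{M}$ to $S_j$ and contracting $S_{j-1}$. Its rank is $r_j=\rho(S_j)-\rho(S_{j-1})$, and by tightness it has exactly $kr_j$ elements. Every subset $A$ of its ground set satisfies
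\[
|A|=|A\cup S_{j-1}|-|S_{j-1}|\le k\bigl(\rho(A\cup S_{j-1})-\rho(S_{j-1})\bigr).
\]
By Edmonds' theorem, $\mathcal{M}_j$ can be partitioned into $k$ independent sets, which must all be bases. The rank of $X_j\setminus S_{j-1}$ in $\mathcal{M}_j$ is $r_j-\Delta_j$, so Lemma~\ref{lem:bases} gives $\E_p\Delta_j\le r_j(1-p)^k$. Since $\sum_jr_j\le r$, the theorem follows from \eqref{eq:charge}.
\end{proof}

For a graph, the choice $k=\lceil\log_b(n/\eps)\rceil$ gives an $\eps$-cover with at most $(n-1)\lceil\log_b(n/\eps)\rceil$ edges. Together with Theorem~\ref{thm:lower}, this shows that for nondegenerate parameters in the edge model,
\[
\cov(n,p,\eps)=(1+o(1))\,n\log_b(n/\eps).
\]

\section{Implementing the oracle}
\label{sec:oracle}

Theorem~\ref{thm:node} only requires us to tell the edges of relevance at least $\delta$ from those of relevance less than $\delta/4$. Algorithm~\ref{alg:node} does so by sampling possible worlds.

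\begin{algorithm}[ht]
\caption{\textsc{node-cover}$(G,p,\eps)$}\label{alg:node}
$\delta\leftarrow\eps/\bigl(22pn\ln(pn/\eps)\bigr)$\;
$s\leftarrow\lceil 36\ln n/(p^2\delta)\rceil$\;
draw independent $p$-samples $W_1,\dots,W_s$ of $V$\;
\Return the edges that belong to $\MSF(G[W_i])$ for at least $sp^2\delta/2$ indices $i$\;
\end{algorithm}

\begin{theorem}\label{thm:mc}
Under the hypothesis of Theorem~\ref{thm:node}, with probability at least $1-1/n$ Algorithm~\ref{alg:node} returns an $\eps$-cover of at most $(1+11\eta(K))\,n\log_b(pn/\eps)$ edges. It computes $O(n\ell\log n/(p\eps))$ minimum spanning forests.
\end{theorem}

\begin{proof}
Let $m=sp^2\delta\ge36\ln n$. The number of sampled forests that contain an edge $e$ is binomial with mean $sp^2g(e)$. We apply the Chernoff bounds \cite[Chapter~4]{MU05}. If $g(e)\ge\delta$, this number is below $m/2$ with probability at most $\e^{-m/8}$. If $g(e)<\delta/4$, it reaches $m/2$ with probability at most $\e^{-m/12}$. Both values are at most $n^{-3}$. By a union bound over the edges, the output $Q$ satisfies $Q_\delta\subseteq Q\subseteq Q_{\delta/4}$ with probability at least $1-1/n$, and then Theorem~\ref{thm:node} applies.
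\end{proof}

For fixed $p$, randomness can be avoided at the price of a constant factor. This follows from two known results, in which $k$-connected means $k$-node-connected. First, every graph of average degree at least $4k$ has a $(k+1)$-connected subgraph \cite{Mader72}. Second, there is a constant $\gamma>0$ such that, whenever $H$ is $k$-connected with at most $n$ nodes and $\gamma kp^2\ge\ln n$, a $p$-sample of the nodes of $H$ induces a connected subgraph with probability at least $1-\e^{-\gamma kp^2}$ \cite{CGGHK17}.

\begin{theorem}\label{thm:det}
In the node model, an $\eps$-cover of $O(n\ln(n/\eps)/p^2)$ edges can be computed in deterministic polynomial time.
\end{theorem}

\begin{proof}
Let $k=\lceil\ln(n^2/\eps)/(\gamma p^2)\rceil$. Scan the edges by increasing weight, and add an edge to $Q$ unless both its endpoints lie in one $k$-connected subgraph of the current graph $(V,Q)$.

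The final graph has no $(k+1)$-connected subgraph. Otherwise, deleting the heaviest edge of that subgraph would leave it $k$-connected, and this edge would have been rejected. Hence $|Q|<2kn$. A rejected edge can enter the forest only if the $k$-connected subgraph that caused its rejection becomes disconnected. This has probability at most $\eps/n^2$, so $Q$ is an $\eps$-cover.

To perform the test, split the current graph recursively. Discard a piece with at most $k$ nodes, and keep a $k$-connected piece. Any other piece has a partition $(A,S,B)$ with $A,B\ne\emptyset$, $|S|<k$, and no edge between $A$ and $B$. Such a partition is found by maximum flow, and we recurse on $A\cup S$ and $B\cup S$. Every $k$-connected subgraph lies within a kept piece. The two new pieces are smaller than their parent, and their sizes add up to at most its size plus $k-1$. By induction, a graph with $n>k$ nodes gives rise to at most $2(n-k)-1$ pieces with more than $k$ nodes, so the test takes polynomial time.
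\end{proof}

\section{Conclusions}
\label{sec:concl}

We determined, up to a factor $1+o(1)$, the number of edges needed to cover the minimum spanning forest of a random possible world, under node failures and under edge failures. In both models the factor $\e$ in the bound of Goemans and Vondr\'ak can be replaced by $1$ (with $pn$ in place of $n$ inside the logarithm for node failures), and by no smaller constant.

Two questions remain open in the node model. The first concerns lower-order terms. For fixed $p$ and $\eps=n^{-\Theta(1)}$, Theorem~\ref{thm:node} exceeds the leading term by $O(n\sqrt{\log n}\log\log n)$, while the excess in the edge model is only $O(n)$. We do not know whether this difference is real. The second is algorithmic. Theorem~\ref{thm:det} loses a constant factor for fixed $p$ and a factor of order $1/p$ for small $p$, and we do not know how to attain the optimal size deterministically in polynomial time.

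\end{document}
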